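# Photonic Quantum Memory with Noise Independent of the Number of Decoupling Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Storing single photons for hours in an atomic ensemble takes thousands of dynamical-decoupling pulses, and the population left by imperfect pulses is read out as noise. The longest-lived photonic quantum memory uses only four pulses and has a lifetime of 27.6 s. Here we prove that this noise need not grow with the number of pulses, even in a fluctuating, non-Gaussian spin bath. Let $q$ be the failure probability of one pulse and $\chi$ the total dephasing. A repeated eight-pulse sequence leaves a residual population of at most $4q(1+\chi)$ at any length, and preserves the signal for of order $q^{-2}$ pulses. A new family of sequences lowers the population to $2q\chi$ asymptotically and preserves the signal for any fixed power of $1/q$ pulses. Under Brownian spectral diffusion, no choice of phases for equally spaced pulses does better. These results are theoretical, and no new measured lifetime is claimed.

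---

Quantum repeaters need memories that last up to minutes, and transportable quantum memories need hours [1]. Eu³⁺:Y₂SiO₅ at a zero-first-order-Zeeman field has shown six-hour spin coherence [2] and one-hour storage of classical light [3], both with dynamical decoupling (DD) by tens of thousands of pulses. At the single-photon level the record belongs to Lv *et al.* [4]. They combined a noiseless photon echo with four adiabatic pulses, reaching a $1/e$ lifetime of 27.6 s and a single-photon signal-to-noise ratio (SNR) of $1.34\pm0.33$ at 42 s.

However, each imperfect pulse moves some ions into the storage level, from which they emit noise [5]. Lv *et al.* identify this as the key obstacle to longer sequences, and a November 2026 review still lists it as a major challenge [1].

The closest theory is that of Zambrini Cruzeiro *et al.* [6]. For static detunings and small errors, they found that the residual population stays bounded under XY4 but grows to order one under XY8. They examined a fluctuating bath numerically. Universally robust (UR) sequences [7] cancel pulse errors to high order, as recently proved [8], but these results assume a frozen environment. Rigorous DD bounds with a moving bath assume perfect pulses [9], and filter-function treatments are perturbative in the bath [10].

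In this work we bound both noise and efficiency for imperfect pulses in a fluctuating bath, with no small-noise expansion. We also find the least noise that any list of phases can produce, and give phases that approach it. All proofs are in the Supplementary Text.

Each ion receives an even number $N$ of pulses at times $(k-\frac12)\tau$ and is read out at $T=N\tau$. The pulses have phases $\phi_k$. Only the *curvatures* $\Phi_k=\phi_{k+1}-2\phi_k+\phi_{k-1}$ matter. We make three assumptions.

1. The pulses are short and, for a given ion, identical apart from phase. Their shape is arbitrary. Each fails to invert the ion with probability $q$, which may differ between ions.
2. The static phase acquired in one interval is uniformly distributed, independently of $q$ and of the bath. In Ref. [4], the 7.7 kHz linewidth spans about $10^4$ cycles per 1.4 s interval.
3. The transition frequency fluctuates by $\delta_s(t)+\delta_f(t)$. These terms are functions of two independent classical Markov processes in equilibrium that obey detailed balance.

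The third assumption covers telegraph noise, interacting spin flips and sums of Ornstein–Uhlenbeck processes. Only two bath parameters enter. For the slow part, $D=\lim_{t\to0}\mathbb E[\delta_s(t)-\delta_s(0)]^2/t$. For the fast part, which has zero mean, $\gamma=\int_0^\infty\mathbb E[\delta_f(t)\delta_f(0)]\,dt$. Define

$$\chi=\chi_s+\chi_f,\qquad \chi_s=D\tau^2T/12,\qquad \chi_f=2\gamma T. \tag{1}$$

With perfect pulses and Brownian plus white frequency noise, the efficiency decays as $e^{-\chi}$.

Let $R$ be the averaged Bloch rotation, with the known $z$ rotation produced by perfect pulses removed. The residual population is $p=(1-R_{zz})/2$, and the surviving coherence is $\lambda=(R_{xx}+R_{yy})/2$. For small $p$, the readout model of Ref. [6], with a constant background added, gives

$$\mathrm{SNR}\ge\frac{\eta_0\bar\lambda^2}{n_0+\kappa\bar p}. \tag{2}$$

Here $\eta_0$ and $n_0$ are the baseline efficiency and noise, $\kappa$ converts population to noise counts, and bars denote averages over ions. Write $f(\chi)=(4-\chi)/(4+\chi)$, which is close to $e^{-\chi/2}$ for $\chi\le1$.

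**Theorem 1.** *For every $q\in[0,1]$ and every even $N$,*

$$p\le2q(1+\chi)\quad\text{if all }\Phi_k=\pi\ \text{(repeated UR4)},$$

$$p\le4q(1+\chi)\quad\text{if all }\Phi_k=\pi/2\ \text{(repeated UR8)}. \tag{3}$$

*In the second case, if $8$ divides $N$ and $q\le0.04$, then*

$$\lambda\ge f\big((1+40q)\chi\big)-Nq^2/2. \tag{4}$$

Thus for $\chi\le1$, any number of UR4 pulses leaves a population of at most $4q$, about what four independent errors would leave. The reason is that the fluctuations which spoil error cancellation are the same ones counted in $\chi$. Since Eq. (3) is linear in $q$, it can be averaged over an ensemble that contains badly inverted ions.

UR4 dephases the signal after about $1/q$ pulses [6], whereas Eq. (4) allows about $1/q^2$. To go further, choose a multiple $L$ of 4 and set

$$\Phi=\pi-\frac{2\pi}{L},\qquad \Phi_a=2\arccos\frac{1}{4\cos(\pi/L)},\qquad \Phi_b=\frac{\pi+\Phi-\Phi_a}{2}.$$

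The *matched UR sequence* has curvatures

$$(\Phi_2,\dots,\Phi_{N-1})=(\Phi_a,\Phi_a,\Phi_b,\Phi_b,\ \Phi,\dots,\Phi,\ \Phi_b,\Phi_b,\Phi_a,\Phi_a). \tag{5}$$

For $L=8$ the angles are $\Phi=135^\circ$, $\Phi_a\approx148.6^\circ$ and $\Phi_b\approx83.2^\circ$. The opening pulses steer the populated state onto an eigenstate of the central pattern, and the closing pulses steer it back. Quadratic phases with a preparation stage are due to Le Roux, in magnetic resonance imaging [11]. What we add is this choice of angles and its optimality for memory noise.

**Theorem 2.** *There is a constant $C_L$, depending only on $L$, such that for all $q$ and all even $N\ge12$ the matched sequence satisfies*

$$p\le\frac{2q\chi}{\cos^2(\pi/L)}\Big(1+\frac{10}{N}\Big)+C_L(q^2\chi+q^3), \tag{6}$$

$$\lambda\ge f(\chi)-\frac{2N}{L}\,q^{L/2}-C_L\sqrt q. \tag{7}$$

At fixed storage time $\chi_s\propto N^{-2}$, so the noise bound *falls* as pulses are added. Its leading coefficient cannot be improved.

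**Theorem 3.** *Let $\delta_s$ be a Brownian motion, $\delta_f=0$ and $q\le1/2$. Every choice of phases gives*

$$p\ge\tfrac12\big[1-(1+K)^{-1/2}\big],\qquad K=\frac{2q(N-1)(1-e^{-4\chi/N})}{1+2q}. \tag{8}$$

Fix $\chi>0$ and let $q\to0$ and $N\to\infty$ at any relative rate. Then $K\sim8q\chi$. Since $L$ is arbitrary, Theorems 2 and 3 give

$$\min_{\text{phases}}p=2q\chi\,[1+o(1)]. \tag{9}$$

Table I compares this limit with established sequences.

**Table I. Leading noise coefficient under Brownian spectral diffusion.** The limits are $q\to0$ and then $\chi\to0$, for complete cycles. The last two rows are for large $N$.

| Sequence | $p/(q\chi)$ |
|---|---|
| UR4, as in Ref. [4]; XY8 and XY16 [12] | 4 |
| KDD [13] | 4.8 |
| UR$n$ with curvature $\Phi$ [7] | $4/\sin^2(\Phi/2)\ge4$ |
| Matched UR, $L=8$ and $L=16$ | 2.34 and 2.08 |
| Lower bound for all phases | 2 |

To illustrate the consequences, we evaluate the fully explicit Eqs. (2)–(4). We take $\eta_0=8.2\%$ and $n_0=0.17\%$ from Ref. [4]. That work does not report $q$. We *assume* $\kappa\bar q=0.35\%$, for which four independent errors would already exceed the 1.1% noise implied by its 42 s data. We also assume that 99% of the ions have $q\le0.005$, and that all have $\chi\le0.5$.

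If noise accumulated linearly, the SNR would fall below one by the 23rd pulse. Table II shows that it stays above one, the classical threshold for single-photon inputs [4], for 12,000 pulses.

**Table II. Bounds for repeated UR8 under the stated assumptions.** The times additionally assume $D=0.018\ \mathrm{rad^2\,s^{-3}}$ and $\gamma=0$, extrapolated from the spin-echo times of Ref. [4].

| $N$ | Efficiency | Noise | SNR | $\tau$ | $T$ |
|---|---|---|---|---|---|
| 120 | ≥ 4.2% | ≤ 2.27% | ≥ 1.8 | 1.4 s | 168 s |
| 1,200 | ≥ 4.0% | ≤ 2.27% | ≥ 1.8 | 0.65 s | 13 min |
| 12,000 | ≥ 2.6% | ≤ 2.27% | ≥ 1.1 | 0.30 s | 1 h |

For reproducible pulses, then, DD noise is controlled by the single-pulse error and the total dephasing, and not by the pulse count. When spectral diffusion dominates, the storage time grows as $N^{2/3}$ under a fixed noise ceiling. No new pulse shape is needed.

Turning this into a longer measured lifetime remains to be done, and the experimental record is still that of Ref. [4]. The model omits spin-lattice relaxation, random pulse-to-pulse variation and RF heating. Heating was already noticeable at short intervals in Ref. [4], and only the first row of Table II uses a pulse rate demonstrated there. The last row is optimistic, since Ref. [3] needed $\tau=0.1$ s for a 53 min lifetime in another crystal. Where heating allows, each pulse can be replaced by a five-pulse composite [14], and all three theorems then apply with a failure probability of order $q^3$.

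**References**

[1] Y.-Y. Sa, P.-X. Liu, Z.-Q. Zhou and C.-F. Li, arXiv:2611.04526.
[2] M. Zhong *et al.*, Nature **517**, 177 (2015).
[3] Y. Ma *et al.*, Nat. Commun. **12**, 2381 (2021).
[4] Y.-C. Lv, Y.-J. Zhu, Z.-Q. Zhou, C.-F. Li and G.-C. Guo, arXiv:2511.12537.
[5] K. Heshami *et al.*, Phys. Rev. A **83**, 032315 (2011).
[6] E. Zambrini Cruzeiro, F. Fröwis, N. Timoney and M. Afzelius, J. Mod. Opt. **63**, 2101 (2016).
[7] G. T. Genov, D. Schraft, N. V. Vitanov and T. Halfmann, Phys. Rev. Lett. **118**, 133202 (2017).
[8] D. D'Alessandro, P. Singkanipa and D. Lidar, arXiv:2604.25807.
[9] G. S. Uhrig and D. A. Lidar, arXiv:1002.1484.
[10] T. J. Green, J. Sastrawan, H. Uys and M. J. Biercuk, arXiv:1211.1163.
[11] P. Le Roux, J. Magn. Reson. **155**, 278 (2002); Proc. ISMRM, abstract 3035 (2010).
[12] T. Gullion, D. B. Baker and M. S. Conradi, J. Magn. Reson. **89**, 479 (1990).
[13] A. M. Souza, G. A. Álvarez and D. Suter, Phys. Rev. Lett. **106**, 240501 (2011).
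[14] G. T. Genov, D. Schraft, T. Halfmann and N. V. Vitanov, Phys. Rev. Lett. **113**, 043001 (2014).
[15] J. Gao, Phys. Rev. A **92**, 052331 (2015).
[16] C. Cedzich *et al.*, Phys. Rev. Lett. **111**, 160601 (2013).
[17] R. Kaiser, E. Bartholdi and R. R. Ernst, J. Chem. Phys. **60**, 2966 (1974).
[18] M. F. Pascual-Winter *et al.*, Phys. Rev. B **86**, 184301 (2012).

**Data availability:** No experiments or simulations were performed.

---

# Supplementary Text

## Model details

Write rotations as unit quaternions $A+Bj$, with $A,B$ complex and $jz=z^*j$. A Bloch vector is $im_z+\mu j$, where $\mu=m_x+im_y$. Put $r=1-q$, $Z(\alpha)=e^{i\alpha/2}$ and $X=\sqrt q+\sqrt r\,j$. Thus $X$ rotates about $\hat x$ by an angle $\theta$ with $\cos\theta=2q-1$.

Any pulse has the form $Z(b)XZ(a)$, and the RF phase conjugates it by $Z(-\phi_k)$. Up to end rotations that affect neither $p$ nor $\lambda$, the sequence is therefore $N$ copies of $X$ separated by $z$ rotations.

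Interval $k$ follows pulse $k$. Without the bath, its angle is $\alpha_k=\alpha+\phi_{k+1}-\phi_k$, where $\alpha=a+b+\Delta\tau$ and $\Delta$ is the static detuning. Hence $\Phi_k=\alpha_k-\alpha_{k-1}$. We let $\alpha$ accumulate uniformly in time and apply the programmed part at the midpoint. Intervals $0$ and $N$ have half the length. We take $\alpha$ uniform on $[0,4\pi)$. Inner products and norms $\|\cdot\|$ are averaged over $\alpha$ and the bath.

First let both baths be finite irreducible Markov chains. By detailed balance, a generator $\mathcal L$ with rates $k_{\omega\omega'}$ and equilibrium weights $\pi_\omega$ defines a symmetric nonnegative form

$$\mathcal E(F_1,F_2)=-\langle F_1,\mathcal LF_2\rangle,\qquad \mathcal E(F):=\mathcal E(F,F)=\tfrac12\sum_{\omega,\omega'}\pi_\omega k_{\omega\omega'}|F(\omega')-F(\omega)|^2.$$

We average this over $\alpha$ too. Then $D=2\mathcal E_s(\delta_s)$, and $\gamma=\mathcal E_f(h)$, where $-\mathcal L_fh=\delta_f$.

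Both $p$ and $\lambda$ are expectations of bounded continuous functions of the accumulated phases. Our bounds therefore pass to limits of such chains, including Ornstein–Uhlenbeck, white and Brownian noise. Brownian noise is a limit of reflected random walks, whose starting value only shifts $\alpha$.

## Characterization of bath-induced errors

A *frozen trajectory* $m(\alpha,t)$ is a solution of the bath-free dynamics with a smooth, $4\pi$-periodic initial value. It need not have unit length. Its cost is

$$E[m]=\int_0^T\Big(\tfrac12D\tau^2\|\partial_\alpha m\|^2+\gamma\|m_\perp\|^2\Big)dt,$$

where $m_\perp$ is the part transverse to $\hat z$. The following inequality is similar in spirit to the quantum union bound [15].

**Lemma.** *Let $R'$ be the averaged rotation in the presence of the bath. For constant unit vectors $e,e'$ and any frozen trajectory,*

$$1-e'\cdot R'e\le\|e-m(0)\|^2+\|e'-m(T)\|^2+E[m]. \tag{S1}$$

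*This remains true if extra instantaneous rotations, depending smoothly and $4\pi$-periodically on $\alpha+\tau\delta_s$, are inserted.*

*Proof.* Let $\psi$ be the mean Bloch vector conditioned on $\alpha$ and on the present bath state, with $\psi(0)=e$. By detailed balance, between pulses

$$\partial_t\psi=(\mathcal L_s+\mathcal L_f)\psi+(\alpha/\tau+\delta_s+\delta_f)\,\hat z\times\psi.$$

Evaluate $m$ at $\alpha+\tau\delta_s$, so that $\partial_tm=(\alpha/\tau+\delta_s)\,\hat z\times m$. Instantaneous rotations act equally on $\psi$ and $m$ and preserve $\|\psi-2m\|$. Between them,

$$\begin{aligned}\tfrac12\partial_t\|\psi-2m\|^2&=-\mathcal E_s(\psi-2m,\psi)-\mathcal E_f(\psi)+2\langle\delta_f\,\hat z\times m,\psi\rangle\\&=\mathcal E_s(m)-\mathcal E_s(\psi-m)+\mathcal E_f(h\,\hat z\times m)-\mathcal E_f(\psi-h\,\hat z\times m)\\&\le\mathcal E_s(m)+\gamma\|m_\perp\|^2.\end{aligned}$$

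Because $|\partial_\alpha m|$ is periodic, Cauchy–Schwarz gives $\|m(\cdot+\epsilon)-m(\cdot+\epsilon')\|\le|\epsilon-\epsilon'|\,\|\partial_\alpha m\|$. Hence $\mathcal E_s(m)\le\frac12D\tau^2\|\partial_\alpha m\|^2$, and

$$\|\psi(T)-2m(T)\|^2\le\|e-2m(0)\|^2+2E[m].$$

Insert this into the expansion of $0\le\|\psi(T)-2m(T)+e'\|^2$, and use $\|m(T)\|=\|m(0)\|$. Rearranging gives (S1). ∎

## The constant-curvature sequences

Let $\Phi=2\pi d/L$, with $L$ even and $d$ coprime to $L$, so that $d$ is odd. Define

$$W_l(\alpha)=XZ(\alpha+(l-1)\Phi)\cdots XZ(\alpha).$$

Since $Z(\alpha+L\Phi)=-Z(\alpha)$,

$$W_L(\alpha+\Phi)=-[XZ(\alpha)]\,W_L(\alpha)\,[XZ(\alpha)]^{-1}. \tag{S2}$$

The scalar part $c(\alpha)$ of $W_L$ therefore changes sign under a shift by $\Phi$. It has integer frequencies $|n|\le L/2$, and $e^{in\Phi}=-1$ forces $n=\pm L/2$. These frequencies arise only when every $X$ contributes its term $\sqrt q$. Thus

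$$c=q^{L/2}\cos(L\alpha/2+\text{const}),\qquad W_{2L}=W_L^2=-1+2cW_L. \tag{S3}$$

This is a form of the trace formula for electric quantum walks [16], and it reproduces the known UR error scaling [7, 8].

Let $M(\alpha)$ be the vector part of $W_L$, with its sign chosen so that $M=\hat z$ at $q=0$. By (S2), the vectors $(-1)^kM(\alpha_k)$, taken just after pulse $k$, define a frozen trajectory. Put $F=\|\partial_\alpha M\|^2$ and $G=\|M_\perp\|^2$.

At a fraction $\sigma$ of an interval,

$$\|\partial_\alpha m\|^2=\|\partial_\alpha M+\sigma\,\hat z\times M\|^2=F-\sigma(1-\sigma)G.$$

The second equality holds because the quadratic has leading coefficient $G$ and equals $F$ at both ends, since $X$ does not depend on $\alpha$. The two half-intervals together contribute one full interval. Hence $E[m]=\chi_s(6F-G)+\chi_fG/2$, and the Lemma with $e=e'=\hat z$ gives

$$p\le\|\hat z-M\|^2+\chi_s(3F-G/2)+\chi_fG/4. \tag{S4}$$

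Set $u=qr$, $g=e^{i\Phi/2}$ and $w=ge^{i\alpha}$. Direct multiplication gives

$$W_2=qw-rg^*+\sqrt u\,(g+w^*)j.$$

For $\Phi=\pi/2$, the next pair of pulses has $w\to-w$, so

$$W_4=-ir^2-q^2w^2-2iu\,\mathrm{Im}(gw)+\sqrt u\,\big[-qgw-(1+ir)+(g-rg^*)w^*-qw^{*2}\big]j.$$

Parseval's identity yields the following values.

| | $L=2,\ \Phi=\pi$ | $L=4,\ \Phi=\pi/2$ |
|---|---|---|
| $G$ | $2u$ | $4u(1-u)$ |
| $F$ | $u+q^2/2$ | $u(1+r^2+5q^2)+2u^2+2q^4$ |
| $\lVert\hat z-M\rVert^2$ | $2q-q^2/2$ | $4q-2q^2-q^4/2$ |
| $3F-G/2$ | $2q-q^2/2$ | $4q-2q^2+8q^3-4q^4$ |

For $L=2$, every coefficient in (S4) is at most $2q$. For $L=4$, every coefficient is at most $4q$ when $q\le1/4$. For larger $q$, the bound follows from $p\le1$. This proves Eq. (3). ∎

## Characterization of the storage efficiency

Measured between interval midpoints, the frozen propagator of $l$ pulses is $V_l=Z(\alpha/2)W_lZ(-\alpha/2)$. By (S3), the rotation $V_{2L}$ is within $4q^{L/2}$ of the identity in operator norm.

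Define a comparison process that applies $V_{2L}^{-1}$, evaluated at the current value of $\alpha+\tau\delta_s$, after every $2L$ pulses. This changes $\lambda$ by at most $2Nq^{L/2}/L$. The frozen propagator of the comparison process resets exactly after each cycle.

Let $w_n$ be the squared norm of the coefficient of $e^{in\alpha/2}$ in $V_l$, and put

$$y_l=4\|\partial_\alpha V_l\|^2=\sum_nn^2w_n.$$

At time $\sigma\tau$ from midpoint $l$, with $|\sigma|\le1/2$, the frozen propagator $V$ obeys

$$4\|\partial_\alpha V\|^2=\sum_n(n+\sigma)^2w_n\le\sigma^2+(1+2|\sigma|)y_l,$$

because $|n|\le n^2$. The right side integrates to $1/12+3y_l/2$.

Let $m^x$ and $m^y$ be the frozen trajectories starting at $\hat x$ and $\hat y$. They rotate with $\alpha$ at angular speed $2|\partial_\alpha V|$, so $|\partial_\alpha m^x|^2+|\partial_\alpha m^y|^2\le8|\partial_\alpha V|^2$. Their mean cost is therefore at most $\chi'/2$, where

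$$\chi'=(1+18Y)\chi,\qquad Y=\frac1{2L}\Big(\sum_{l=1}^{2L-1}y_l+\frac{y_{2L}}2\Big).$$

Apply the Lemma to $\beta m^x$ and $\beta m^y$, with $\beta=4/(4+\chi')$. The comparison process has coherence at least $1-2(1-\beta)^2-\beta^2\chi'/2=f(\chi')$. Hence

$$\lambda\ge f\big((1+18Y)\chi\big)-2Nq^{L/2}/L. \tag{S5}$$

Now take $\Phi=\pi/2$. The weights of $V_2$ and $V_4$ can be read from the formulas above. Multiplying $W_2$ by one more pulse shows that $V_3$ has total weights $3qr^2$, $2q^2r$ and $q^3$ at $|n|=1,2,3$. Thus

$$y_1=q,\quad y_2=2q+2q^2,\quad y_3=3q+2q^2+4q^3,\quad y_4=4q+8q^3+4q^4.$$

For $q\le0.04$ these satisfy $y_l\le1.04\,lq$. Differentiating $V_8=-1+2cV_4$ gives

$$\sqrt{y_8}\le4\sqrt2\,q^2+2q^2\sqrt{y_4}\le7q^2\le0.056\sqrt q.$$

The quantity $\|\partial_\alpha V\|$ is subadditive under products and unchanged by inversion. Therefore $y_{8-l}\le(\sqrt{y_l}+\sqrt{y_8})^2\le1.16\,lq$ for $l=1,2,3$. Summing gives $Y\le2.2q$, and (S5) yields Eq. (4). ∎

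## The matched UR sequence

Here $d=L/2-1$ is odd and coprime to $L$, so (S2) and (S3) apply. Take $m=(-1)^kM(\alpha_k)$ at the start of intervals $5\le k\le N-5$, and extend it to both ends by the frozen dynamics.

Put $\sqrt q=\sin\vartheta$. Changing the sign of $\vartheta$ conjugates every rotation by $Z(\pi)$. Hence $m_\perp$ is odd in $\vartheta$, and $m_z$ is even.

Just after pulse $k$, write $\mu=2i\vartheta(-1)^k\nu_k+O(\vartheta^3)$. To first order, a pulse maps $\mu$ to $\mu^*-2i\vartheta m_z$. This gives the invertible recursion $\nu_k=1+e^{-i\alpha_{k-1}}\nu_{k-1}^*$. Its solution with $\nu_0=0$ is

$$\nu_k=s_k+e^{-i\alpha_{k-1}}s_{k-1}^*,\qquad s_k=1+e^{-i\Phi_{k-1}}s_{k-2},\qquad s_{-1}=s_0=0. \tag{S6}$$

Let $\rho=1/[2\sin(\Phi/2)]=2\cos(\Phi_a/2)$. For constant curvature, the recursion for $s_k$ has the fixed point $s_\star=1/(1-e^{-i\Phi})=\rho e^{i(\Phi-\pi)/2}$. Substituting Eq. (5) gives

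$$\begin{gathered}s_1=s_2=1,\qquad s_3=s_4=\rho e^{-i\Phi_a/2},\qquad s_5=\dots=s_{N-4}=s_\star,\\ s_{N-3}=s_{N-2}=-e^{i\Phi_a},\qquad s_{N-1}=s_N=0.\end{gathered} \tag{S7}$$

For $5\le k\le N-5$ we thus have $\nu_k=\nu(\alpha_k)$, where $\nu(\alpha)=s_\star+e^{-i(\alpha-\Phi)}s_\star^*$.

Both this function and the first-order term of $M$ solve $\nu(\alpha+\Phi)=1+e^{-i\alpha}\nu(\alpha)^*$. The $n$th Fourier coefficient of their difference is unchanged by multiplication by $e^{i(2n+1)\Phi}$. That factor is never 1, since $(2n+1)d$ is odd and $L$ is even. The two functions therefore coincide, and (S6) is the first-order term of $m$ throughout.

Since $\nu_0=\nu_N=0$, parity gives $m_\perp=O(\vartheta^3)$ at both ends. Also $|m|^2=1-c^2=1-O(q^L)$. Both boundary terms in (S1) are consequently $O(q^3)$.

At a fraction $\sigma$ of interval $k$,

$$\begin{aligned}\|\partial_\alpha m\|^2&=4q\big[\sigma^2|s_k|^2+(1-\sigma)^2|s_{k-1}|^2\big]+O(q^2),\\ \|m_\perp\|^2&=4q\big(|s_k|^2+|s_{k-1}|^2\big)+O(q^2).\end{aligned}$$

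All remainders are uniform in $N$. Indeed, at every time $m$ is obtained from a translate of $M$ by at most five pulses, so only finitely many smooth functions of $(\vartheta,\sigma)$ occur, on a compact set. The Lemma gives

$$p\le4q\Big(\frac{D\tau^3}6+\gamma\tau\Big)\sum_k|s_k|^2+C_L(q^2\chi+q^3).$$

Here $D\tau^3/6+\gamma\tau\le2\chi/N$. Also $\sum_k|s_k|^2=4+(N-6)\rho^2\le(N+10)\rho^2$, and $4\rho^2=1/\cos^2(\pi/L)$. This proves Eq. (6).

For Eq. (7), divide the central part into complete cycles of $2L$ pulses. Replace the remaining pulses, at most $2L+10$ of them, by perfect ones. Each replacement changes $\lambda$ by at most $2\sqrt q$. A perfect pulse has a midpoint-to-midpoint propagator independent of $\alpha$, so the proof of (S5) applies to the modified sequence. Subadditivity gives $y_l\le l^2q$, whence $Y\le4L^2q$. Finally, $|\chi f'(\chi)|\le1/2$ implies $f((1+18Y)\chi)\ge f(\chi)-9Y$. ∎

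The recursion (S6) also gives Table I. A Brownian bath adds to each $\Phi_k$ a Gaussian variable of variance $2D\tau^3/3=8\chi/N$. Those with indices of equal parity are independent. To first order in $q$, averaging over $\alpha$ gives $p=q\,\mathbb E(|s_N|^2+|s_{N-1}|^2)$. If both amplitudes vanish without the bath, linearizing gives

$$p=\frac{8q\chi}{N}\sum_k|s_k|^2$$

at leading order. For UR4, XY8 and XY16, the moduli $|s_k|$ repeat as $(1,1,0,0)$. For KDD they repeat as $(1,1,1,0,0)$. For UR$n$, the $s_k$ are geometric sums with mean square $1/[2\sin^2(\Phi/2)]$. The matched values follow from (S7).

## The noise limit for arbitrary phases

We use the Fourier description of diffusion in pulse trains [17]. Let $\mathbf b(t)$ be the random Bloch vector starting at $\hat z$, with transverse part $\mu$. The phase $A(t)=\alpha+\tau\delta_s(t)$ is a Brownian motion with variance rate $D\tau^2$. At a fraction $\sigma$ of an interval, define for integer $n$

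$$z_n=\mathbb E[b_ze^{-inA}],\qquad \mu_n=\mathbb E[\mu e^{-i(n+\sigma)A}].$$

By Itô's formula, these decay at rates $D\tau^2n^2/2$ and $D\tau^2(n+\sigma)^2/2$. At the end of the interval, $\mu_n$ is relabelled $\mu_{n+1}$. Programmed phases leave all moduli unchanged. A pulse rotates each vector $\mathbb E[\mathbf b\,e^{-inA}]$, so it preserves $\mathcal N=\sum_n(|z_n|^2+|\mu_n|^2)$.

Let $\mathcal N_k$ be the value at pulse $k$, with $\mathcal N_1=1$. Put $B_k=\mathcal N_k-z_0^2$, evaluated just after that pulse. Since $\int_0^1(n+\sigma)^2d\sigma\ge1/3$, each interval multiplies every mode except $z_0$ by a factor of modulus at most $e^{-D\tau^3/6}=e^{-2\chi/N}$. Therefore

$$\mathcal N_k-\mathcal N_{k+1}\ge(1-e^{-4\chi/N})B_k. \tag{S8}$$

Let $P_k^-$ and $P_k^+$ be $|\mathbb E\mu|^2$ just before and just after pulse $k$. The quantities $P_k^+$ and $P_{k+1}^-$ come from the distinct modes $\mu_0$ and $\mu_{-1}$ of interval $k$. Hence $B_k\ge P_k^++P_{k+1}^-$.

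The squared projections of a vector on two axes at angle $\theta$ sum to at most $1+|\cos\theta|$ times its squared length. For $q\le1/2$ this gives

$$P_k^-+P_k^+\ge2q|\mathbb E\mathbf b|^2\ge2q(\mathcal N_k-B_k).$$

Sum over $1\le k\le N-1$, using $P_1^-=0$ and $\mathcal N_k\ge\mathcal N_N$. The result is

$$(1+2q)\sum_kB_k\ge2q(N-1)\mathcal N_N.$$

Summing (S8) now gives $1-\mathcal N_N\ge K\mathcal N_N$. Thus $1-2p=z_0(T)\le\sqrt{\mathcal N_N}\le(1+K)^{-1/2}$, which is Eq. (8). ∎

## Parameters for Table II

With $q\le0.005$ and $\chi\le0.5$, Eq. (4) gives $\lambda\ge0.739-1.25\times10^{-5}N$. The remaining 1% of ions are assigned the worst value, $\lambda=-1$. Equation (3) bounds the noise by $0.17\%+4(1.5)(0.35\%)=2.27\%$.

To estimate $D$, we use Ornstein–Uhlenbeck noise with correlation time $\tau_c$. For perfect pulses, the spin-echo amplitude is $e^{-\Gamma}$, with [18]

$$\Gamma=\frac{D\tau_c^3}{2}\Big[\frac T{\tau_c}-2N\tanh\frac{\tau}{2\tau_c}-\big(1-(-1)^Ne^{-T/\tau_c}\big)\Big(1-\operatorname{sech}\frac{\tau}{2\tau_c}\Big)^2\Big].$$

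The values $\tau_c=3.5$ s and $D=0.018\ \mathrm{rad^2\,s^{-3}}$ give $\Gamma=1$ to within 2% at both $1/e$ times of Ref. [4]: 18.7 s for $N=1$ and 33.1 s for $N=4$. This two-point match does not reproduce the measured decay shapes, and it does not exclude a nonzero $\gamma$. The storage times in Table II are therefore estimates. None of the theorems depends on them.
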